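\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Blow-up for the Yang--Mills--dilaton equations]{Self-similar blow-up for the Yang--Mills--dilaton equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 0$, the $SU(2)$ Yang--Mills--dilaton equations on $\RR^{1+3}$ have an analytic, spherically symmetric self-similar solution whose gauge amplitude has exactly $n$ zeros inside the past light cone. Such solutions were found numerically by Donets, Streltsova and Boyadjiev \cite{DSB} in 2003. It follows that smooth, compactly supported data of arbitrarily small energy can blow up in finite time, in contrast with the pure Yang--Mills equations. We also construct smooth data that have arbitrarily many energy-conserving weak continuations past the blow-up.
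\end{abstract}
\maketitle
{\small {\bf Keywords:} Yang--Mills equations, Dilaton, Self-similar solutions, Blow-up, Energy supercritical, Non-uniqueness.}

\section{Introduction}
The Yang--Mills--dilaton equations on $\RR^{1+3}$, with signature $(-+++)$, are
\begin{equation}\label{YMD}
D^\mu\left(e^{2\phi}F_{\mu\nu}\right)=0,\qquad
\Box\phi=\tfrac12 e^{2\phi}F^a_{\mu\nu}F^{a\,\mu\nu}.
\end{equation}
Here $\phi$ is a real scalar field, $\Box=-\partial_t^2+\Delta$, and $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+\epsilon_{abc}A^b_\mu A^c_\nu$ is the curvature of an $SU(2)$ connection $A$ with covariant derivative $D$. The system arises from string and Kaluza--Klein theories when gravity is neglected. It conserves the nonnegative energy
$$\mathcal E=\frac12\int_{\RR^3}\left(|\nabla_{t,x}\phi|^2+e^{2\phi}|F|^2\right)dx,\qquad |F|^2=\sum_a\sum_{\mu<\nu}(F^a_{\mu\nu})^2,$$
and has the symmetry
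\begin{equation}\label{scaling}
(A,\phi)\mapsto\left(\lambda^{-1}A(\cdot/\lambda),\ \phi(\cdot/\lambda)+\log\lambda\right),
\end{equation}
which multiplies $\mathcal E$ by $\lambda$. It is therefore energy-supercritical.

The Yang--Mills and Yang--Mills--Higgs equations on $\RR^{1+3}$ are subcritical, and their smooth solutions are global (Eardley and Moncrief \cite{EM}, see also Klainerman and Machedon \cite{KM}). We address the question of whether global regularity survives the coupling to a dilaton.

Let $r=|x|$. With the magnetic spherically symmetric ansatz
$$A_0=0,\qquad A^a_i=\epsilon_{aij}\frac{x_j}{r^2}\big(1-W(t,r)\big),\qquad \phi=\phi(t,r),$$
the Gauss constraint holds identically and \eqref{YMD} reduces to
\begin{equation}\label{radial}
\begin{aligned}
(e^{2\phi}W_t)_t-(e^{2\phi}W_r)_r&=e^{2\phi}\,\frac{W(1-W^2)}{r^2},\\
\Box\phi&=e^{2\phi}\left(\frac{2(W_r^2-W_t^2)}{r^2}+\frac{(1-W^2)^2}{r^4}\right).
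\end{aligned}
\end{equation}
A solution is \emph{self-similar} if it is invariant under \eqref{scaling}, that is, if
\begin{equation}\label{ansatz}
W=w(s),\qquad \phi=\log r+\psi(s),\qquad s=-t/r.
\end{equation}
Throughout the article we write $H=e^{2\psi}$ and $'=d/ds$. The profile $(w,\psi)$ solves
\begin{equation}\label{ODE}
\begin{aligned}
(s^2-1)(Hw')'&=-Hw(1-w^2),\\
(s^2-1)\left(\psi''-2Hw'^2\right)&=H(1-w^2)^2-1.
\end{aligned}
\end{equation}
The past and future light cones of the origin correspond to $s=1$ and $s=-1$. We call a profile \emph{regular at the center} if, for large $s$, both $w$ and $\psi-\log s$ are analytic functions of $s^{-2}$ near $0$, and $w(+\infty)=1$. Then $A$ and $\phi$ are analytic near the half-line $\{r=0,\ t<0\}$. The profile $w=\psi=0$ is not regular. It gives the static singular solution $W=0$, $\phi=\log r$.

Static solutions of \eqref{radial} were discovered numerically by Bizo\'n \cite{B93} and by Lavrelashvili and Maison \cite{LM}. Their existence was proved by Hastings, McLeod and Troy \cite{HMT}, and Maison \cite{M} classified the static solutions with a regular center. For the evolution problem, Donets, Streltsova and Boyadjiev \cite{DSB} computed a sequence of regular self-similar profiles, labelled by the number of zeros of $w$. Their simulations indicate that large data blow up along the first one (see also \cite{DHS}). To our knowledge, neither the existence of these profiles nor the occurrence of blow-up for \eqref{YMD} has been proved.

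Self-similar blow-up is known for supercritical wave maps \cite{S,B00}, for the pure Yang--Mills equations in five or more space dimensions \cite{CST,B02,BGW}, and for focusing wave equations \cite{BMW,DD}. In these works the profile solves a scalar equation. Here there are two equations, and each imposes its own condition on the light cone.

Our first result gives the whole sequence of profiles.
\begin{thm}\label{T:profiles}
For every integer $n\geq0$, there exists a solution $(w_n,\psi_n)$ of \eqref{ODE} that is analytic on $(-1,+\infty)$, continuous on $[-1,+\infty)$ and regular at the center, such that
$$w_n(1)=\psi_n(1)=0,\qquad |w_n|<1\ \text{ on }[1,+\infty),$$
and $w_n$ has exactly $n$ zeros in $(1,+\infty)$. As $n\to\infty$, $(w_n,\psi_n)\to(0,0)$ uniformly on compact subsets of $[-1,+\infty)$.
\end{thm}
The corresponding solution of \eqref{YMD} is analytic on $\{t<r\}$. Truncating it, we obtain a negative answer to the question above.
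\begin{thm}\label{T:blowup}
Let $n\geq 0$ and $\eps>0$. There exist $T>0$ and smooth, compactly supported data for \eqref{YMD} at $t=-T$, with $\mathcal E<\eps$, whose solution is smooth on $\{-T\leq t\leq T,\ t<r\}$. Near the space-time origin it is given by \eqref{ansatz} with the profile $(w_n,\psi_n)$. In particular, for some $C_n>0$,
$$|F(t,0)|=\frac{C_n}{t^2},\qquad \phi(t,0)=\log|t|+O(1),\qquad t\to0^-.$$
\end{thm}
By a weak solution we mean a pair $(A,\phi)$ for which all terms of \eqref{YMD}, written in divergence form, are defined as distributions, and the equations hold in that sense.
\begin{thm}\label{T:nonunique}
Let $M\geq1$. If $n$ is large enough, the solution of Theorem \ref{T:blowup} has at least $M$ pairwise gauge-inequivalent extensions to weak solutions on $[-T,T]\times\RR^3$. Each of them has constant energy, is continuous away from the space-time origin, and is smooth away from the cone $\{t=r\}$.
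\end{thm}

\begin{rem}
Coupling constants play no role. The Lagrangian $-\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac1{4g^2}e^{2\kappa\phi}F^a_{\mu\nu}F^{a\,\mu\nu}$, with $\kappa\neq0$, is reduced to the present case by an affine change of $\phi$. Every non-abelian compact Lie algebra contains $\mathfrak{su}(2)$, so blow-up occurs for all non-abelian compact gauge groups and all $\kappa\neq0$.
\end{rem}
\begin{rem}
We do not prove that the profile with $n$ zeros is unique. Nor do we prove the stability of the first profile, which is observed in \cite{DSB}.
\end{rem}

\subsection*{Sketch of proof and outline of the article}
We shoot from the center, with two parameters $(b,c)$. A bounded solution of \eqref{ODE} is analytic at $s=1$ as soon as $w(1)=\psi(1)=0$. Scalar versions of this reduction to a Dirichlet condition, combined with a count of zeros, are used in \cite{B00} and in \cite[Section 4]{DD}.

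The new difficulty is that many solutions never reach the cone, because the dilaton blows up or $w$ leaves $(-1,1)$. In Section \ref{S:center} we show that the quantity $m=H(1-w^2)^2|_{s=1}$ nevertheless extends to a continuous function of $(b,c)$ with values in $[0,\infty]$. It is small for small $c$ and large for large $c$. When $m$ is close to $1$, a Lyapunov function bounds the total dissipation independently of $b\geq 1$. For large $b$, this forces the solution to spend a long time near the singular solution, around which $w$ oscillates. The function $G$ below and variables similar to those of \eqref{poly} appear in the static analysis of \cite{M}, as does the limit used in Lemma \ref{L:largec}.

In Section \ref{S:existence} we define a polar angle that is continuous up to the cone and apply the Poincar\'e--Miranda theorem. This solves the Dirichlet problem in each nodal class, for all small boundary values. Section \ref{S:exterior} extends the profiles to the future light cone. In Section \ref{S:PDE} we truncate them, and we fill the future cone with time-reversed solutions of the Dirichlet problem. Non-uniqueness from gluing self-similar solutions along a cone goes back to Shatah \cite{S} for wave maps with singular data (see also \cite{Wi}).

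\section{Solutions that are regular at the center}\label{S:center}
For $s>1$, let $s=\cosh\tau$ with $\tau<0$. The center is $\tau=-\infty$ and the cone is $\tau=0$. We write $\dot{}=d/d\tau$, $p=\dot\psi$ and $k=\coth|\tau|>1$. Then \eqref{ODE} becomes
\begin{equation}\label{tau}
\begin{aligned}
\ddot w+(k+2p)\dot w+w(1-w^2)&=0,\\
\dot p+kp&=2H\dot w^2+H(1-w^2)^2-1.
\end{aligned}
\end{equation}
Define
$$G=(1-w^2)^2-2\dot w^2,\qquad E=\psi+\tfrac12p^2-\tfrac12HG.$$
By direct computation,
\begin{gather}
\label{G}\dot G=4(k+2p)\dot w^2,\qquad \dot p+kp=HG-1+4H\dot w^2,\\
\label{E}\dot E=-k\left(p^2+2H\dot w^2\right).
\end{gather}

\subsection{Local existence}
\begin{prop}\label{P:local}
For $(b,c)\in(0,\infty)^2$, there is a solution of \eqref{tau} near $\tau=-\infty$, depending continuously on $(b,c)$, which is regular at the center and satisfies
\begin{equation}\label{bc}
w=1-\frac{b}{4s^2}+O(s^{-4}),\qquad H=\frac{c}{b^2}s^2+O(1).
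\end{equation}
As long as this solution exists, $p\geq-1$.
\end{prop}
\begin{proof}
Where $|w|<1$, let $q=-\dot w/(1-w^2)$ and $Y=H(1-w^2)^2$, so that $HG=Y(1-2q^2)$. Then \eqref{tau} is equivalent to the autonomous system
\begin{equation}\label{poly}
\begin{aligned}
\dot w&=-q(1-w^2),&\dot q&=w(1-2q^2)-(k+2p)q,\\
\dot Y&=2Y(p+2wq),&\dot p&=-kp-1+Y(1+2q^2),\qquad \dot k=k^2-1.
\end{aligned}
\end{equation}
The point $(w,Y,k,p,q)=(1,0,1,-1,1)$ is an equilibrium. The linearization there is triangular, with eigenvalues $2,2,2,-1,-3$. The unstable manifold is an analytic graph over $(1-w,Y,k-1)$, and in these coordinates the vector field on it has linear part $2\,\mathrm{Id}$.

By Poincar\'e's linearization theorem, this manifold has an analytic parametrization $\Pi$, defined near $0\in\RR^3$, such that $\tau\mapsto\Pi(e^{2\tau}\xi)$ solves \eqref{poly} and $(1-w,Y,k-1)=(\xi_1,\xi_2,2\xi_3)+O(|\xi|^2)$. If $\xi_1=0$, then $1-w=O(e^{4\tau})$ solves a linear equation whose coefficient tends to $2$, so it vanishes identically. The same holds for $Y$ if $\xi_2=0$. Hence
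\begin{equation}\label{Pi}
1-w=\xi_1\big(1+O(|\xi|)\big),\qquad Y=\xi_2\big(1+O(|\xi|)\big),\qquad k=\frac{1+\xi_3}{1-\xi_3},
\end{equation}
with analytic factors. We take the solution $\Pi(e^{2\tau}(b,c,1))$, for which $k=\coth|\tau|$. Since $e^{2\tau}=\frac14s^{-2}+O(s^{-4})$ is an analytic function of $s^{-2}$, it is regular at the center and satisfies \eqref{bc}.

Finally, $\dot p+k(p+1)\geq k-1\geq0$. Thus $(p+1)e^{\int k}$ is nondecreasing, and it tends to $0$ at $-\infty$.
\end{proof}
We fix $\delta\in(0,1)$ so small that on $[0,\delta]^3$ the map $\Pi$ is defined, $w\geq 3/4$, $0<q<2$, and the factors $1+O(|\xi|)$ in \eqref{Pi} lie in $[1/2,2]$. For later use, note that \eqref{bc} gives
\begin{equation}\label{axis}
|F(t,0)|^2=\frac{3b^2}{4t^4},\qquad e^{2\phi(t,0)}=\frac{c\,t^2}{b^2}.
\end{equation}

\subsection{Behaviour at the light cone}
Let $(-\infty,\tau_+)$, with $\tau_+\leq0$, be the largest interval on which the solution of Proposition \ref{P:local} exists and satisfies $|w|<1$.
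\begin{prop}\label{P:m}
Exactly one of the following cases holds, and we define $m=m(b,c)$ accordingly.
\begin{enumerate}
\item[(I)] $\tau_+<0$, the solution extends past $\tau_+$, and $|w(\tau_+)|=1$. We set $m=0$.
\item[(II)] $\tau_+=0$ and $w,\psi$ have finite limits at $0$. We set $m=H(1-w^2)^2|_{\tau=0}$.
\item[(III)] $\psi\to+\infty$ as $\tau\to\tau_+$. We set $m=\infty$.
\end{enumerate}
The function $m:(0,\infty)^2\to[0,\infty]$ is continuous. Let $\Omega=\{0<m<\infty\}$ and $\tau_1<0$. Then $(w,\psi)\in C([\tau_1,0])$ depends continuously on $(b,c)\in\Omega$, and $p,\dot w$ are bounded on $[\tau_1,0)$, locally uniformly in $\Omega$. Moreover, on $\Omega$,
\begin{equation}\label{log}
|w'|+|\psi'|=O\big(|\log(s-1)|\big)\ \text{ as }s\to1^+,\qquad E|_{\tau=0}=\psi|_{\tau=0}-\frac m2 .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1. The three cases.} Since $\psi+\tau$ is nondecreasing, $\psi$ has a limit in $(-\infty,+\infty]$ at $\tau_+$. By \eqref{E}, for $\tau\geq\tau_1$,
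\begin{equation}\label{speed}
\tfrac12p^2+H\dot w^2\leq E(\tau_1)-\psi+\tfrac12H(1-w^2)^2 .
\end{equation}
If the limit is finite, then $p$ and $\dot w$ are bounded near $\tau_+$, and we are in case (I) or (II). In case (II), the first equation of \eqref{ODE} gives $(Hw')'=O(1/(s-1))$. The second then gives $\psi''=O(1/(s-1))$. This proves the first part of \eqref{log}. Hence $p,\dot w\to0$, which gives the second part.

\smallskip
\emph{Step 2. Continuity in case (I).} By uniqueness for the first equation of \eqref{tau}, $\dot w(\tau_+)\neq0$. So case (I) is an open condition.

\smallskip
\emph{Step 3. Continuity in case (III).} For $L\geq1$, let $\mathcal R_L=\{p>0,\ HG>L\}$. By \eqref{G}, $HG$ is nondecreasing in $\mathcal R_L$, and $\dot p>0$ when $p=0$ and $HG>1$. Thus $\mathcal R_L$ is forward invariant. Since $H(1-w^2)^2\geq HG$, we obtain:
\begin{equation}\label{trap}
\text{if the solution enters $\mathcal R_L$ before $\tau_+$, then $m>L$.}
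\end{equation}
In case (III), there are times at which $p>0$ and $\psi$ is arbitrarily large, and $HG\geq2\psi-2E(\tau_1)$. So the solution enters every $\mathcal R_L$. For each $L$ this is an open condition on $(b,c)$, which proves the continuity of $m$.

\smallskip
\emph{Step 4. Continuity in case (II).} Suppose that $|w|,|\psi|\leq L$ on $[\tau_1,0)$. Consider solutions with nearby parameters, continued past $|w|=1$ if necessary. By \eqref{speed}, they satisfy $|p|+|\dot w|\leq C$ as long as $|w|,|\psi|\leq L+2$, with a common constant $C$.

Let $0<\eta<\min(1/C,|\tau_1|)$. For close enough parameters, the solution is close to the given one on $[\tau_1,-\eta]$. On $[-\eta,0)$ its components then vary by at most $C\eta<1$. Hence it exists up to $\tau=0$. Since $\eta$ is arbitrary, $(w,\psi)$ depends continuously on the parameters in $C([\tau_1,0])$.

If $|w(0)|<1$, the nearby solutions are in case (II) and $m$ is continuous. If $|w(0)|=1$, then $m=0$, and the nearby solutions are either in case (I), or in case (II) with $m$ small.
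\end{proof}

\subsection{Extreme values of the parameters}
\begin{lem}\label{L:largec}
There is $C_*\geq1$ such that $m>2$ whenever $c\geq C_*\max(b,1)$.
\end{lem}
\begin{proof}
After a translation in $\tau$, our solution is $\Pi(e^{2\tau}(b/c,1,1/c))$. A solution of \eqref{poly} cannot reach $|w|=1$ from $|w|<1$. By \eqref{trap} and continuous dependence for \eqref{poly}, it is therefore enough to show that the solution $\Pi(e^{2\tau}(0,1,0))$ enters $\{p>0,\ Y(1-2q^2)>2\}$. For this solution $w=k=1$ and
$$\dot q=1-2q^2-(1+2p)q,\qquad \dot p=-p-1+Y(1+2q^2),\qquad \dot Y=2Y(p+2q).$$
Let $(-\infty,\tau_*)$, with $\tau_*\leq+\infty$, be its maximal interval. As before, $p\geq-1$. Since $\dot q=1$ when $q=0$, and $\dot q\leq(1-q)(1+2q)$ when $q\geq0$, we have $0<q\leq1$.

The function $v=p+2q$ tends to $1$ at $-\infty$ and satisfies
$$\dot v\geq1-(1+4q)v+4q^2 .$$
The right-hand side is positive when $v=1/2$. Hence $v>1/2$ and $\dot Y\geq Y$. It follows that $1/Y$ is integrable near $\tau_*$. Also $Y\to\infty$ at $\tau_*$: otherwise $p$ would be bounded, so $\tau_*=+\infty$, contradicting $\dot Y\geq Y$.

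Next,
$$\frac{d}{d\tau}\Big(p^2-Y(1-2q^2)+\log Y\Big)=-2p^2+4q-4Yq^2\leq\frac1Y ,$$
so that $Y(1-2q^2)\to+\infty$. Finally, suppose that $p\leq0$ near $\tau_*$. Then $\dot Y\leq4Y$, so $\tau_*=+\infty$, and $\dot p\geq Y-1\to+\infty$, which is absurd. Thus $p>0$ at times arbitrarily close to $\tau_*$.
\end{proof}

For $c\leq C_*\max(b,1)$, define $\tau_0=\tau_0(b)$ by
$$e^{2\tau_0}=\frac{\delta}{C_*\max(b,1)}.$$
Then $e^{2\tau}(b,c,1)\in[0,\delta]^3$ for $\tau\leq\tau_0$. By \eqref{Pi}, with errors bounded independently of $(b,c)$,
\begin{equation}\label{start}
\psi(\tau_0)=\frac12\log\frac{c\max(b,1)}{b^2}+O(1),\qquad E(\tau_0)=\psi(\tau_0)+O(1).
\end{equation}

\begin{lem}\label{L:small}
\begin{enumerate}
\item There is $b_0\in(0,1)$ such that $w>1/2$ on $(-\infty,\tau_+)$ whenever $b\leq b_0$ and $c\leq C_*$.
\item For every $b_1>b_0$, there is $c_0\in(0,1)$ such that $m<1/2$ whenever $b_0\leq b\leq b_1$ and $c\leq c_0$.
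\end{enumerate}
\end{lem}
\begin{proof}
(1) For $b\leq1$, $\tau_0$ does not depend on $b$. We have $1-w(\tau_0)\leq2b$ and $q(\tau_0)<2$. As long as $w\geq1/2$, the equality $q=2$ would imply
$$\dot q=-7w-2(k+2p)\leq-\tfrac72+2<0.$$
So $q<2$ and $\frac{d}{d\tau}(1-w)\leq4(1-w)$. Therefore $1-w\leq2be^{4|\tau_0|}$, which is less than $1/2$ if $b$ is small.

(2) By \eqref{start}, $\psi(\tau_0)<-1$ and $E(\tau_0)<-2$ if $c$ is small. At a point where $|w|<1$ and $\psi=-1$, we would have $E\geq-1-e^{-2}/2>-2$. Since $E$ is nonincreasing, $\psi<-1$ on $[\tau_0,\tau_+)$. Hence $m\leq e^{-2}$.
\end{proof}

\subsection{Asymptotic number of zeros}
We first show that small dissipation forces a solution to be close to the singular one.
\begin{lem}\label{L:quiet}
Let $(w_j,\psi_j)$ be solutions of \eqref{tau} with $|w_j|<1$ on closed intervals $I_j$ of length $4$. Assume that $\sup I_j\to-\infty$ and $\int_{I_j}(p_j^2+H_j\dot w_j^2)\to0$. Then $\sup_{I_j}(|w_j|+|\psi_j|)\to0$, and $w_j$ has a zero in $I_j$ for large $j$.
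\end{lem}
\begin{proof}
We translate $I_j$ to $[0,4]$ and drop the index $j$. Uniformly on $[0,4]$, $k\to1$ and $H/h\to1$, where $h=H(0)$. Moreover $\sqrt h\,\|\dot w\|_{L^2}\to0$, so $\sqrt h\,\osc w\to0$.

Fix a nonnegative $\zeta\in C_c^\infty(0,4)$ with integral $1$. Testing the second equation of \eqref{tau} against $\zeta$ gives $\int\zeta H(1-w^2)^2\to1$. The function $\sqrt h(1-w^2)$ is positive and its oscillation tends to $0$. Hence
\begin{equation}\label{unif}
\sqrt h\,(1-w^2)\to1\quad\text{uniformly}.
\end{equation}
In particular $\liminf h\geq1$ and $\osc w\to0$.

The first equation reads $\frac{d}{d\tau}(H\dot w)+kH\dot w+Hw(1-w^2)=0$. Testing it against $\zeta/\sqrt h$, we get
$$\int\zeta\,\frac Hh\,\sqrt h\,(1-w^2)\,w=\int(\dot\zeta-k\zeta)\,\frac Hh\,\sqrt h\,\dot w\longrightarrow0 .$$
By \eqref{unif}, $\int\zeta w\to0$. So $w\to0$ uniformly. Then $h\to1$ by \eqref{unif}, and $\psi\to0$ uniformly.

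Finally, $w$ solves $\frac{d}{d\tau}(a\dot w)+a(1-w^2)w=0$, where $a=H\exp(\int_0^\tau k)\to e^\tau$ uniformly. If $w$ has no zero in $[0,4]$, then for every $f\in H^1_0(0,4)$,
$$\int a\left(\dot f^2-(1-w^2)f^2\right)=\int aw^2\Big(\frac{d}{d\tau}\frac fw\Big)^2\geq0 .$$
For $f=e^{-\tau/2}\sin(\pi\tau/4)$, the left-hand side tends to $2\left(\frac{\pi^2}{16}-\frac34\right)<0$. So $w$ has a zero for large $j$.
\end{proof}

Let $K=\{(b,c):\ 1/2\leq m\leq2\}\subset\Omega$. By Lemma \ref{L:largec}, $c<C_*\max(b,1)$ on $K$.
\begin{prop}\label{P:zeros}
As $b\to\infty$ with $(b,c)\in K$, the number of zeros of $w$ in $(-\infty,0)$ tends to infinity, and $\limsup E(\tau)\leq-1/2$ for every fixed $\tau<0$.
\end{prop}
\begin{proof}
Let $(b,c)\in K$ with $b\geq1$. By \eqref{start}, $E(\tau_0)\leq C$. Since $H(0)\geq m$, \eqref{log} gives $E(0)\geq\frac12\log m-\frac m2\geq-1$. Thus by \eqref{E},
\begin{equation}\label{diss}
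\int_{\tau_0}^0\left(p^2+H\dot w^2\right)d\tau\leq C_0,
\end{equation}
with $C_0$ independent of $(b,c)$, whereas $\tau_0=-\frac12\log b+O(1)$.

By Lemma \ref{L:quiet}, there is $\eta>0$ such that every closed interval of length $4$ in $(-\infty,-1/\eta]$ carrying at most $\eta$ of this integral contains a zero of $w$. The number of disjoint such intervals that fit in $[\tau_0,-1/\eta]$ tends to infinity with $b$, and at most $C_0/\eta$ of them carry more than $\eta$. This proves the first assertion.

By \eqref{diss}, there is also an interval of length $4$ in $[\tau_0,\tau_0/2]$ carrying $O(1/|\tau_0|)$ of the integral. Consider a point of this interval where $p^2+H\dot w^2$ is minimal. By Lemma \ref{L:quiet}, the value of $E$ at this point tends to $-1/2$. The second assertion follows since $E$ is nonincreasing.
\end{proof}

\section{Existence of self-similar solutions inside the light cone}\label{S:existence}
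\subsection{Regularity at the cone}
With $y=(w,\psi)$, the system \eqref{ODE} takes the form
\begin{equation}\label{y}
y''=Q(y,y')+\frac{P(y)}{s^2-1},
\end{equation}
where
$$Q=\left(-2\psi'w',\ 2Hw'^2\right),\qquad P=\left(-w(1-w^2),\ H(1-w^2)^2-1\right).$$
Note that $P(0)=0$. The next lemma adapts the argument of \cite[Section 4.1]{DD} to this system.
\begin{lem}\label{L:cone}
For $a\in\RR^2$, there is an analytic solution $y_a$ of \eqref{y} near $s=1$ with $y_a(1)=0$ and $y_a'(1)=a$. For bounded $a$, it is defined on a fixed interval and depends continuously on $a$ in $C^1$. If $(b,c)\in\Omega$ and $w=\psi=0$ at $s=1$, then $(w,\psi)=y_a$ for some $a$.
\end{lem}
\begin{proof}
We solve for $z=y'$ the equation
$$z(s)=a+\int_1^s\left(Q(y,z)+\frac{P(y)}{\sigma^2-1}\right)d\sigma,\qquad y(\sigma)=\int_1^\sigma z .$$
We have $P(0)=0$ and $|y(\sigma)|\leq|\sigma-1|\,\|z\|_\infty$. So the integrand is bounded and Lipschitz with respect to $z$ on $\{\|z-a\|_\infty\leq1\}$. For small $\eta$, the right-hand side is therefore a contraction of this ball. This holds both for bounded holomorphic functions on $\{|s-1|<\eta\}$ and for continuous functions on $[1,1+\eta]$. We obtain $y_a$, its continuity in $a$, and its uniqueness among solutions that are $C^1$ up to $s=1$.

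In the last statement, \eqref{log} gives $y=O((s-1)|\log(s-1)|)$. By \eqref{y}, $y''=O(\log^2(s-1))$, which is integrable. So $y$ is $C^1$ up to $s=1$.
\end{proof}

\subsection{A polar angle}
In general $w'$ diverges logarithmically at the cone. We subtract the divergent part before introducing polar coordinates. Let $S=\sinh|\tau|$ and $\ell=\log\coth(|\tau|/2)$, so that $\dot\ell=1/S$. For $(b,c)\in\Omega$, set
$$J=H\left(\frac{\dot w}{S}+\ell\,w(1-w^2)\right).$$
\begin{lem}\label{L:angle}
There are continuous functions $R>0$ and $\Theta$ on $(-\infty,0]\times\Omega$ such that $w=R\cos\Theta$, $J=-R\sin\Theta$, and $|\Theta|<\pi/2$ for $\tau$ near $-\infty$. Let $\theta_n=(n+\frac12)\pi$. The number of zeros of $w$ in $(-\infty,0)$ equals the number of integers $n\geq0$ with $\theta_n<\Theta|_{\tau=0}$.
\end{lem}
\begin{proof}
By \eqref{tau}, $\frac{d}{d\tau}(H\dot w/S)=-Hw(1-w^2)/S$. Hence
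$$\dot w=\frac SH\,J-S\ell(1-w^2)\,w,\qquad \dot J=\ell H\Big(2p(1-w^2)\,w+(1-3w^2)\,\dot w\Big).$$
We view this as a linear system for $(w,J)$. By Proposition \ref{P:m}, its coefficients are $O(1+\ell)$ on $[\tau_1,0)$, locally uniformly in $\Omega$, and $\ell$ is integrable at $0$. By dominated convergence, the coefficients depend continuously on $(b,c)$ in $L^1(\tau_1,0)$. Thus $(w,J)$ extends continuously to $(-\infty,0]\times\Omega$ and does not vanish there. Since $w>0$ near $\tau=-\infty$, the functions $R$ and $\Theta$ are well defined.

On $[\tau_1,0)$,
$$\dot\Theta=\frac SH\sin^2\Theta+O\big((1+\ell)|\cos\Theta|\big).$$
So for $\tau<0$, the levels $\theta_n$, $n\in\mathbb Z$, can only be crossed upwards, and transversally. Moreover $\dot\Theta\geq-C(1+\ell)|\Theta-\theta_n|$. By Gr\"onwall's lemma, once $\Theta>\theta_n$, this strict inequality persists up to and including $\tau=0$. The count of zeros follows.
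\end{proof}

\subsection{Shooting in two parameters}
\begin{prop}\label{P:Dirichlet}
For every $n\geq0$, there is a neighborhood $V_n$ of $0$ in $\RR^2$ with the following property. For every $y_*\in V_n$, there exists $(b,c)\in\Omega$ such that, at $\tau=0$,
$$(w,\psi)=y_*\quad\text{and}\quad|\Theta-\theta_n|<\pi/2 .$$
\end{prop}
\begin{proof}
In this proof $w,\psi,R,\Theta$ are evaluated at $\tau=0$.

\smallskip
\emph{Step 1. Choice of a rectangle.} Let $b_0$ be given by Lemma \ref{L:small}. By that lemma and Lemma \ref{L:angle}, $\Theta<\theta_0$ on $K\cap\{b=b_0\}$. By Proposition \ref{P:zeros}, there is $b_1>1$ such that $\Theta>\theta_n$ on $K\cap\{b=b_1\}$. Take $c_0$ as in Lemma \ref{L:small} and let $c_1=C_*b_1$. On the rectangle $\mathcal B=[b_0,b_1]\times[c_0,c_1]$, we have $m<1/2$ when $c=c_0$, and $m>2$ when $c=c_1$.

Let $\omega$ be the point of $[-\pi/2,\pi/2]$ closest to $\Theta-\theta_n$, and let $g=R\sin\omega$. This function is continuous on the compact set $K\cap\mathcal B$. Hence there is $\eta>0$ such that, on this set,
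$$R\geq\eta,\qquad g\leq-\eta\ \text{ if }b=b_0,\qquad g\geq\eta\ \text{ if }b=b_1 .$$

\smallskip
\emph{Step 2. Topological argument.} Write $y_*=(w_*,\psi_*)$ and $m_*=e^{2\psi_*}(1-w_*^2)^2$. Let $V_n$ be defined by $|w_*|<\min(\eta,1)$ and $3/4<m_*<3/2$. Choose a continuous function $\chi:[0,\infty]\to[0,1]$, equal to $1$ on $[3/4,3/2]$ and to $0$ outside $[1/2,2]$. The functions
\begin{align*}
f_1&=\min(m,2)-m_*,\\
f_2&=\chi(m)\big(g+(-1)^nw_*\big)+\big(1-\chi(m)\big)(2b-b_0-b_1)
\end{align*}
are continuous on $\mathcal B$. The function $f_1$ is negative for $c=c_0$ and positive for $c=c_1$. The function $f_2$ is negative for $b=b_0$ and positive for $b=b_1$. By the Poincar\'e--Miranda theorem, they have a common zero.

At this point, $m=m_*$ and $g=(-1)^{n+1}w_*$. Since $|g|<R$, we have $|\Theta-\theta_n|<\pi/2$, and $w=R\cos\Theta=(-1)^{n+1}g=w_*$. Then $m=m_*$ gives $\psi=\psi_*$.
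\end{proof}
We apply the proposition with $y_*=0$. We denote the parameters by $(b_n,c_n)$ and the solution by $y_n=(w_n,\psi_n)$. At the cone $\cos\Theta=0$, so $\Theta=\theta_n$. By Lemma \ref{L:angle}, $w_n$ has exactly $n$ zeros in $\{s>1\}$. By Lemma \ref{L:cone}, $y_n$ extends analytically across $s=1$.

\section{Extension to the future light cone}\label{S:exterior}
\begin{prop}\label{P:exterior}
Let $0<s_0<1$. Every solution of \eqref{ODE} defined near $s_0$ extends analytically to $(-1,s_0]$ and continuously to $[-1,s_0]$. It satisfies $|w'|+|\psi'|=O(|\log(1+s)|)$ as $s\to-1$. Solutions with bounded data at $s_0$ are equicontinuous on $[-1,s_0]$.
\end{prop}
\begin{proof}
Let $s=\cos\theta$ and $s_0=\cos\theta_*$. The equations become
\begin{align*}
(Hw_\theta)_\theta-\cot\theta\,Hw_\theta&=Hw(1-w^2),\\
\psi_{\theta\theta}-\cot\theta\,\psi_\theta&=2Hw_\theta^2+1-H(1-w^2)^2 .
\end{align*}
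The quantity $N=1+\psi_\theta^2+2Hw_\theta^2+H(1-w^2)^2$ satisfies, for $\theta_*\leq\theta<\pi$,
$$N_\theta=2\psi_\theta+2\cot\theta\left(\psi_\theta^2+2Hw_\theta^2\right)\leq(1+2\cot\theta_*)N .$$
So $N$ is bounded in terms of the data at $s_0$. This bounds successively $\psi_\theta$, $\psi$, $w_\theta$ and $w$. The extension and the equicontinuity follow. The logarithmic bound is obtained as in \eqref{log}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:profiles}]
Only the convergence of $y_n$ remains to be proved.

We first note that $b_n\to\infty$. Indeed, by Lemma \ref{L:small}, $b_n>b_0$ for $n\geq1$. For each $b_1$, the set $K\cap\{b_0\leq b\leq b_1\}$ is compact by Lemmas \ref{L:largec} and \ref{L:small}, so $\Theta|_{\tau=0}$ is bounded on it.

Fix $s_1=\cosh\tau_1\geq2$. For the profile $y_n$ we have $E(0)=-1/2$. By \eqref{E} and Proposition \ref{P:zeros},
$$\int_1^{s_1}s\left(\psi_n'^2+2H_nw_n'^2\right)ds=E(\tau_1)+\frac12\longrightarrow0 .$$
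Since $y_n(1)=0$, we deduce first that $\psi_n\to0$ uniformly on $[1,s_1]$, and then that $y_n\to0$ in $H^1(1,s_1)$. On $[1,2]$, \eqref{y} gives
$$|y_n''|\leq C|y_n'|^2+C\|y_n'\|_{L^2(1,2)}(s-1)^{-1/2}.$$
Thus $y_n''\to0$ in $L^1(1,2)$, and $y_n'(1)\to0$.

By Lemma \ref{L:cone}, $y_n\to0$ in $C^1$ on a fixed neighborhood of $s=1$. By continuous dependence, the convergence holds on compact subsets of $(-1,1]$. By the equicontinuity in Proposition \ref{P:exterior}, it is uniform on $[-1,1]$.
\end{proof}

\section{Blow-up and continuation for finite energy data}\label{S:PDE}
\begin{proof}[Proof of Theorem \ref{T:blowup}]
Let $(W,\phi)$ be the self-similar solution with profile $y_n$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<T<\lambda<1/2$, we take as initial data the values and time derivatives at $t=-T$ of
$$1+\chi(r/\lambda)(W-1)\qquad\text{and}\qquad\chi\big(r/(2\lambda)\big)\,\phi .$$
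They define smooth data for \eqref{YMD}, supported in $\{r\leq4\lambda\}$.

The energy density of $(W,\phi)$ is homogeneous of degree $-2$ and continuous on $\{t\leq0\}\setminus\{0\}$. So the ball $\{r\leq\lambda\}$ contributes $O(\lambda)$ to the energy. On $\{\lambda\leq r\leq2\lambda\}$, we have $e^{\phi}=O(\lambda)$, the curvature is $O(\lambda^{-2})$ and $\nabla_{t,x}\phi=O(\lambda^{-1})$. This region also contributes $O(\lambda)$. On $\{2\lambda\leq r\leq4\lambda\}$ the curvature vanishes, and the contribution is $O(\lambda\log^2\lambda)$. These bounds are uniform in $T$. We fix $\lambda$ so that $\mathcal E<\eps$.

On $\{r\geq\lambda/4\}$, \eqref{radial} is a system of semilinear wave equations in one space variable, with smooth coefficients. The data are trivial for $r\geq 4\lambda$ and converge in $C^\infty$ as $T\to0$. So the local existence time is bounded from below independently of $T$. If $T\leq\lambda/8$ is small enough, we get a smooth solution on $\{|t|\leq T,\ r\geq\lambda/2\}$. By finite speed of propagation, it agrees with $(W,\phi)$ for $\lambda/2\leq r\leq3\lambda/4$. We extend it by $(W,\phi)$ on $\{t<r\leq\lambda/2\}$. The behaviour on the axis is given by \eqref{axis}.
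\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonunique}]
\emph{Step 1. Construction.} By Theorem \ref{T:profiles}, $y_n(-1)\in V_0\cap\dots\cap V_{M-1}$ if $n$ is large. For $0\leq j<M$, Proposition \ref{P:Dirichlet} gives a solution $\tilde y_j$ of \eqref{ODE} on $(1,\infty)$, regular at the center, with $\tilde y_j(1)=y_n(-1)$. The angles of these solutions at the cone lie in disjoint intervals, so their parameters $(b,c)$ are distinct.

The system \eqref{ODE} is invariant under $s\mapsto-s$. We extend $y_n$ by $\tilde y_j(-s)$ for $s<-1$, and use \eqref{ansatz} to define the fields in $\{t\geq r\}$. They are continuous away from the origin and smooth away from $\{t=r\}$. Formula \eqref{axis} now also holds for $t>0$, with the parameters of $\tilde y_j$. Its left-hand sides are gauge invariant and determine $(b,c)$. So the $M$ extensions are pairwise inequivalent.

\smallskip
\emph{Step 2. The equations across the cone.} By \eqref{log} and Proposition \ref{P:exterior}, $y'=O(|\log|s+1||)$ on both sides of $s=-1$. Away from the origin, the first derivatives of $A$ and $\phi$ are thus locally square integrable, and $F$ is the distributional curvature of $A$.

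We integrate the equations by parts against a test function outside $\{|s+1|<\eta\}$ and let $\eta\to0$. The boundary terms involve $\partial^\mu s\,\partial_\mu\phi$ and $e^{2\phi}\partial^\mu s\,F_{\mu\nu}$. In our ansatz, the latter is a locally bounded multiple of $\partial^\mu s\,\partial_\mu W$. We have
$$r^2\,\partial^\mu s\,\partial_\mu\phi=(s^2-1)\psi'-s,\qquad r^2\,\partial^\mu s\,\partial_\mu W=(s^2-1)w' .$$
Both expressions have the same limit from the two sides of $s=-1$, so the boundary terms cancel. Similarly, the stress-energy tensor $\mathcal T$ satisfies
$$2r^3\,\mathcal T_{0\mu}\,\partial^\mu s=1+H(1-w^2)^2-(s^2-1)\left(\psi'^2+2Hw'^2\right),$$
which is continuous at $s=-1$. Hence \eqref{YMD} and the conservation law $\partial^\mu\mathcal T_{0\mu}=0$ hold in the sense of distributions away from the origin.

\smallskip
\emph{Step 3. The vertex.} Near the origin, $\nabla_{t,x}\phi$, $A$, $e^{2\phi}F$, $F$ and $\mathcal T$ are homogeneous of degrees $-1$, $-1$, $0$, $-2$ and $-2$ respectively, with at most squared logarithmic singularities on the cone. All terms in the equations are therefore locally integrable. Cutting off a test function in a space-time ball of radius $\eta$ produces errors $O(\eta)$, which vanish in the limit. So the equations and the conservation law hold everywhere. The same bounds show that $\mathcal E(t)$ is finite and continuous on $[-T,T]$, and it is therefore constant.
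\end{proof}

\end{document}
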